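\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\QZ}{\mathrm{QZ}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[Zero norm classes from the figure-eight knot]{Zero norm classes of acylindrically hyperbolic groups from the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franceschini, Frigerio, Pozzetti and Sisto proved that the third bounded cohomology of an acylindrically hyperbolic group contains continuum many linearly independent classes of seminorm zero. We give a short proof. On the free group, the classes come from weighted integrals over ideal triangles of one compactly supported $2$-form on the figure-eight knot complement. They are carried to the ambient group by a sum over cosets which has at most one non-zero term.
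\end{abstract}
\maketitle

The bounded cohomology $H^n_b(\G)$ of a group $\G$, with trivial real coefficients, carries a natural seminorm. The classes on which the seminorm vanishes form the \emph{zero norm subspace} $N^n(\G)$. This subspace is always trivial in degree $2$, by work of Matsumoto and Morita~\cite{MM} and of Ivanov~\cite{Ivanov}. In degree $3$, Soma showed that it is non-trivial for the free group $F_2$~\cite{Soma2}, and that its dimension is the continuum for closed hyperbolic surface groups~\cite{Soma1}. Franceschini, Frigerio, Pozzetti and Sisto~\cite{FFPS} obtained the same conclusion for acylindrically hyperbolic groups, that is, for groups with a non-elementary acylindrical action on a Gromov hyperbolic space. This note gives a much shorter proof of their theorem.

\subsection*{Main results}
Let $N^3_0(\G)\subseteq N^3(\G)$ be the subspace introduced in~\cite{FFPS}. Its elements are the classes admitting primitives of arbitrarily small defect which vanish on arbitrarily large finite sets (see Section~\ref{prelim:sec}).

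\begin{thm_intro}[\cite{FFPS}]\label{main:thm}
Let $\G$ be an acylindrically hyperbolic group. Then
$$
\dim N^3(\G)\ \geq\ \dim N^3_0(\G)\ \geq\ 2^{\aleph_0}\ ,
$$
and both dimensions are equal to $2^{\aleph_0}$ if $\G$ is countable.
\end{thm_intro}

This contains Theorems~1 and~2 of~\cite{FFPS}. A bound on the cardinality of $\G$, which is left implicit there, is necessary for the equality (see Remark~\ref{uncountable:rem}).

Let $\calL$ be the space of Lipschitz functions $f\colon[0,\infty)\to\R$ with $f(0)=0$, and let $\QZ^2(\G)$ be the space of invariant $2$-quasi-cocycles on $\G$. Theorem~\ref{main:thm} is a quick consequence of the following statement, which is modelled on the result for $F_2$ in~\cite[Theorem 5]{FFPS}.

\begin{thm_intro}\label{family:thm}
For every acylindrically hyperbolic group $\G$ there are a linear map $\calL\to \QZ^2(\G)$, $f\mapsto A_f$, and a constant $C$ with these properties:
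\begin{enumerate}
\item $\|\delta A_f\|_\infty\leq C\lip(f)$;
\item the class $[\delta A_f]\in H^3_b(\G)$ vanishes precisely when $f$ is bounded;
\item for every finite $S\subseteq\G$ there is $r\geq0$ such that $A_f$ vanishes on $S^3$ whenever $f$ vanishes on $[0,r]$.
\end{enumerate}
\end{thm_intro}

\subsection*{The construction}
The figure-eight knot complement is hyperbolic, and it fibers over the circle with fiber group $F\cong F_2$. We choose a closed, compactly supported $2$-form $\Omega$ on it whose integral over the fiber is not zero. After lifting to $\HH^3$, we set
$$
\alpha_f(g_0,g_1,g_2)=\int_{\Delta(g_0\xi,\,g_1\xi,\,g_2\xi)} (f\circ\rho)\,\Omega\ ,\qquad g_i\in F\ ,
$$
where $\xi$ is a cusp point, $\Delta$ denotes an ideal triangle, and $\rho$ is the distance from an orbit of $F$. Stokes' Theorem bounds the defect of $\alpha_f$. Translates of the fiber detect the growth of $f$.

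The main observation is that $\alpha_f(g_0,g_1,g_2)$ is bounded by a multiple of $\lip(f)$ whenever two of the $g_i$ are close to each other, wherever the third one lies. We may therefore discard all such triples at a cost proportional to $\lip(f)$. Once they are gone, the extension to $\G$ is elementary. A triple in $\G$ has three pairwise distant projections on at most one coset of a hyperbolically embedded subgroup, and we evaluate $\alpha_f$ on that coset.

Apart from textbook material we quote two results, neither of which concerns bounded cohomology. One is the existence of a hyperbolically embedded subgroup $F_2\times K$ with $K$ finite (Theorem~\ref{DGO:thm}). The other is the classical description of the figure-eight knot group (Theorem~\ref{eight:thm}). Both this subgroup and a fibered $3$-manifold group are already used in~\cite{FFPS}.

\subsection*{Relation to earlier work}
The proof in~\cite{FFPS} builds a combinatorial volume form on a Rips complex over a cusped graph. It relies on the bicombings of Mineyev~\cite{Mineyev} and of Groves and Manning~\cite{GM}, and on Franceschini's filling theorem~\cite{Fra}. The passage to $\G$ uses the extension theorem of Frigerio, Pozzetti and Sisto~\cite{FPS}. That theorem bounds defects only up to an additive error, and a further compactness argument is needed to control the seminorm. None of these tools is used below. In particular, the authors of~\cite{FFPS} ask whether a coarse model is essential in the case of $F_2$, and Section~\ref{forms:sec} shows that differential forms suffice.

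Several ideas are inherited. The use of slowly varying weights on an infinite cyclic cover is Soma's~\cite{Soma1}. From~\cite{FFPS} we take the product of an area cocycle with a Lipschitz function, the three-term chain representing the fiber, and the final argument with truncated powers. Integration of $2$-forms over ideal triangles goes back to Barge and Ghys~\cite{BG}; see~\cite{DFH} for non-compact manifolds. Extension by summing over cosets is due to Hull and Osin~\cite{HO} and to~\cite{FPS}, where small simplices are discarded, and the distinguished coset of a triple is analogous to the barycenter of~\cite{BBFIPP}. What we add is the choice of $\Omega$, the estimate on triples with two close vertices, and the resulting one-term extension. This extension applies only to a special class of quasi-cocycles, so it does not replace the general extension theorems of~\cite{FPS} and~\cite{FFPS}.

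\subsection*{Plan of the paper}
Section~\ref{prelim:sec} fixes notation. Section~\ref{ext:sec} describes the extension from a hyperbolically embedded subgroup. In Section~\ref{forms:sec} we study the quasi-cocycles $\alpha_f$ and prove Theorems~\ref{family:thm} and~\ref{main:thm}.

\section{Preliminaries on quasi-cocycles}\label{prelim:sec}

By an $n$-\emph{cochain} on $\G$ we always mean a function $\G^{n+1}\to\R$ which is invariant under the diagonal left action of $\G$. With the differential
$$
\delta\alpha(g_0,\ldots,g_{n+1})=\sum_{i=0}^{n+1}(-1)^i\alpha(g_0,\ldots,\widehat{g_i},\ldots,g_{n+1})\ ,
$$
cochains compute $H^*(\G;\R)$ and bounded cochains compute $H^*_b(\G)$. The seminorm of a bounded class is the infimum of the supremum norms $\|\cdot\|_\infty$ of its representatives.

The \emph{defect} of a $2$-cochain $\alpha$ is $\Def(\alpha)=\|\delta\alpha\|_\infty$, and $\QZ^2(\G)$ is the space of $2$-cochains of finite defect. Each $\alpha\in\QZ^2(\G)$ gives a class $[\delta\alpha]\in H^3_b(\G)$ of seminorm at most $\Def(\alpha)$. This class is zero exactly when $\alpha$ lies at bounded distance from a cocycle.

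A class belongs to $N^3_0(\G)$ if, for every finite $S\subseteq\G$ and every $\varepsilon>0$, it can be written as $[\delta\alpha]$ with $\alpha|_{S^3}=0$ and $\Def(\alpha)<\varepsilon$. Clearly $N^3_0(\G)$ is a linear subspace of $N^3(\G)$.

\section{One-term extensions of quasi-cocycles}\label{ext:sec}

\subsection{Hyperbolically embedded subgroups}
We recall the definition from~\cite{DGO}.

\begin{defn}\label{he:defn}
A subgroup $H\leq\G$ is \emph{hyperbolically embedded} if there is $X\subseteq\G$ such that:
\begin{enumerate}
\item the Cayley graph of $\G$ with respect to the alphabet $X\sqcup H$ is connected and Gromov hyperbolic;
\item for every $n$, only finitely many elements of $H$ can be joined to $1$ by a path of length at most $n$ that uses no $H$-labelled edge between vertices of $H$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Osin}, \cite[Theorem 2.24]{DGO}}]\label{DGO:thm}
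Every acylindrically hyperbolic group has a hyperbolically embedded subgroup isomorphic to $F_2\times K$ for some finite group $K$.
\end{thm}

For the rest of this section, fix $H$ and $X$ as in Definition~\ref{he:defn}, and let $d$ be the metric of the Cayley graph. Every left coset of $H$ has diameter at most $1$. We say that a path \emph{crosses} a coset if two consecutive vertices of the path lie in it.

Since $H$ acts freely and isometrically on $\G$, we can choose an $H$-equivariant map $\pi\colon\G\to H$ with $d(x,\pi(x))=d(x,H)$ for every $x$. It restricts to the identity on $H$. The next lemma is standard (compare~\cite[Section 2]{FPS}), and we include its proof.

\begin{lemma}\label{cross:lem}
There is a finite set $E=E^{-1}\subseteq H$ such that, whenever $\pi(x)^{-1}\pi(y)\notin E$, every geodesic from $x$ to $y$ crosses $H$.
\end{lemma}
\begin{proof}
Choose $D\in\mathbb{N}$ such that every vertex on a side of a geodesic quadrilateral is within $D$ of a vertex on one of the other three sides. Call a path \emph{admissible} if it does not cross $H$. Let $E$ consist of the elements of $H$ that are joined to $1$ by an admissible path of length at most $8D+5$. This set is symmetric, and it is finite by Definition~\ref{he:defn}.

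Let $\gamma$ be an admissible geodesic from $x$ to $y$, and put $p=\pi(x)$, $q=\pi(y)$. It suffices to join $p$ to $q$ by an admissible path of length at most $8D+5$. Choose geodesics $[p,x]$ and $[q,y]$. They meet $H$ only at $p$ and $q$, so they are admissible.

We claim that an admissible path of length at most $2D+1$ joins $p$ to a vertex $u\in\gamma\cup[q,y]$. If $d(p,x)\leq D$, take $[p,x]$. Otherwise, follow $[p,x]$ for $D+1$ steps. The vertex we reach has distance $D+1$ from $H$. Its $D$-ball therefore misses $H$, which contains all the vertices of the side $[p,q]$. So this ball contains a vertex $u\in\gamma\cup[q,y]$, and the claim follows. In the same way, an admissible path of length at most $2D+1$ joins $q$ to a vertex $v\in\gamma\cup[p,x]$.

If $u\in[q,y]$, then $d(u,q)\leq 2D+2$, and we complete the first path along $[q,y]$. The case $v\in[p,x]$ is symmetric. Otherwise $u,v\in\gamma$ and $d(u,v)\leq 4D+3$, and we connect the two paths along $\gamma$.
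\end{proof}

\begin{lemma}\label{unique:lem}
Given $x_0,x_1,x_2\in\G$, at most one left coset of $H$ is crossed by all three sides of a given geodesic triangle with these vertices.
\end{lemma}
\begin{proof}
Let $B$ be such a coset, and set $n_i=d(x_i,B)$. The side from $x_i$ to $x_j$ has consecutive vertices $u,v\in B$, and $B$ has diameter at most $1$. Hence
$$
d(x_i,x_j)=d(x_i,u)+1+d(v,x_j)\geq n_i+1+n_j\geq d(x_i,x_j)\ .
$$
So equality holds throughout, and $d(x_i,u)=n_i$. The three equalities give
$$
2n_0=d(x_0,x_1)+d(x_0,x_2)-d(x_1,x_2)-1\ .
$$
Thus $n_0$ does not depend on $B$. Now $B$ is determined, being the coset of the vertex at distance $n_0$ from $x_0$ on the side from $x_0$ to $x_1$.
\end{proof}

\subsection{The extension}
Call $(h_0,h_1,h_2)\in H^3$ \emph{short} if $h_i^{-1}h_j\in E$ for at least one pair $i\neq j$. For a $2$-cochain $\alpha$ on $H$, let $|\alpha|_E\in[0,\infty]$ be the supremum of $|\alpha|$ over the short triples.

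\begin{prop}\label{ext:prop}
There is a linear map $\alpha\mapsto\widehat\alpha$ from $2$-cochains on $H$ to $2$-cochains on $\G$ such that:
\begin{enumerate}
\item $\Def(\widehat\alpha)\leq 4\Def(\alpha)+16|\alpha|_E$;
\item $|\widehat\alpha-\alpha|\leq|\alpha|_E$ on $H^3$;
\item for each $\overline x\in\G^3$, either $\widehat\alpha(\overline x)=0$ for all $\alpha$, or there is $\overline h\in H^3$ such that $\widehat\alpha(\overline x)=\alpha(\overline h)$ for all $\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha'$ be the cochain on $H$ which is zero on short triples and equals $\alpha$ on all the others. Then $\|\alpha-\alpha'\|_\infty=|\alpha|_E$, so $\Def(\alpha')\leq\Def(\alpha)+4|\alpha|_E$. Set
$$
\widehat\alpha(x_0,x_1,x_2)=\sum_{gH\in\G/H}\alpha'\big(\pi(g^{-1}x_0),\pi(g^{-1}x_1),\pi(g^{-1}x_2)\big)\ .
$$
Each term depends only on the coset $gH$, because $\pi$ is $H$-equivariant. If the triple appearing in the term of $gH$ is not short, then by Lemma~\ref{cross:lem} every geodesic between two of the $x_i$ crosses $gH$. By Lemma~\ref{unique:lem}, this happens for at most one coset. So the sum makes sense and (3) holds. Reindexing the sum shows that $\widehat\alpha$ is $\G$-invariant.

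Next, we have
$$
\delta\widehat\alpha(x_0,\ldots,x_3)=\sum_{gH\in\G/H}\delta\alpha'\big(\pi(g^{-1}x_0),\ldots,\pi(g^{-1}x_3)\big)\ .
$$
Each of the four faces contributes to at most one term. Hence $\Def(\widehat\alpha)\leq4\Def(\alpha')$, which gives (1).

Finally, a geodesic between points of $H$ has length at most $1$, so it crosses no coset other than $H$. Therefore $\widehat\alpha=\alpha'$ on $H^3$, which gives (2).
\end{proof}

\section{Quasi-cocycles from a compactly supported form}\label{forms:sec}

We use the upper half-space model $\HH^3=\{(w,s)\in\mathbb{C}\times\R\ |\ s>0\}$, and we write $\xi=\infty$. From now on $d$ denotes the hyperbolic distance.

The figure-eight knot complement has a complete hyperbolic structure of finite volume~\cite{Riley}, \cite[Chapters 3 and 4]{Thurston}. It is also a once-punctured torus bundle over the circle~\cite[Chapter 5]{BZ}. We record these facts in the following form, where $k$ is a longitude and $t$ is a meridian.

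\begin{thm}\label{eight:thm}
There is a torsion-free lattice $G=F\rtimes\langle t\rangle$ in $\mathrm{Isom}^+(\HH^3)$ with exactly one cusp, where $F$ is free on two generators $a,b$ and $\langle t\rangle\cong\Z$. The stabilizer of $\xi$ is the group of horizontal translations $P\cong\Z^2$ generated by $t$ and $k=a^{-1}b^{-1}ab$.
\end{thm}

We normalize so that $k(w,s)=(w+1,s)$. Since $ab=bak$, we have $ab\xi=ba\xi$. The points $\xi,a\xi,ab\xi,b\xi$ are pairwise distinct, because $F\cap P=\langle k\rangle$ lies in the commutator subgroup of $F$.

For $\eta_0,\eta_1,\eta_2\in G\xi$, let $\Delta(\eta_0,\eta_1,\eta_2)$ be the ideal triangle with these vertices, oriented by their order. It is understood to be zero if two vertices coincide. The chain
$$
\Sigma=\Delta(\xi,a\xi,ab\xi)-\Delta(\xi,b\xi,ba\xi)
$$
is an ideal quadrilateral, which plays the role of the fiber.

\subsection{The form $\Omega$}
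Choose $s_0>0$ so large that the translates of the horoball $\{s>s_0\}$, indexed by $G/P$, are pairwise disjoint. Let $\chi$ be a smooth function with $\chi(s)=0$ for $s\leq2s_0$ and $\chi(s)=1$ for $s\geq3s_0$. The $1$-form $\chi(s)\,d(\re w)$ is $P$-invariant. So it extends from $\{s>s_0\}$ to a smooth $G$-invariant form $\lambda$ on $\HH^3$, which is zero outside the translates of that horoball. We set
$$
\Omega=d\lambda\ .
$$

For $\eta=g\xi$, let $U_\eta$ be the horoball $g\{s>3s_0\}$. The closed $G$-invariant form $\Omega$ vanishes on every $U_\eta$. This has two consequences. First, $G$ acts cocompactly on $\supp\Omega$, so the pointwise norm of $\Omega$ is bounded by a constant $C_0$. Second, an ideal triangle or tetrahedron with vertices in $G\xi$ meets $\supp\Omega$ in a compact set.

\begin{lemma}\label{area:lem}
We have $\int_\Sigma\Omega=-1$.
\end{lemma}
\begin{proof}
Remove from each of the two triangles the horoballs $U_\eta$ at its vertices, and apply Stokes' Theorem to $\lambda$. The two copies of the diagonal cancel. So do the opposite sides of the quadrilateral, since $b$ maps $(\xi,a\xi)$ to $(b\xi,ba\xi)$, and $a$ maps $(\xi,b\xi)$ to $(a\xi,ab\xi)$.

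There remain the horocyclic arcs at the four corners. A corner $g\xi$ which is preceded by $\eta_-$ and followed by $\eta_+$ contributes $\re(g^{-1}\eta_+-g^{-1}\eta_-)$. Taking $g=1,a,ba,b$ in turn, we obtain the real part of
$$
(a\xi-b\xi)+(b\xi-a^{-1}\xi)+(a^{-1}\xi-kb^{-1}\xi)+(b^{-1}\xi-a\xi)\ .
$$
This sum of complex numbers equals $b^{-1}\xi-kb^{-1}\xi=-1$.
\end{proof}

\subsection{The quasi-cocycles $\alpha_f$}
Fix $o\in\HH^3$ and set $\rho(p)=d(p,Fo)$. The function $\rho$ is $F$-invariant and $1$-Lipschitz. For $f\in\calL$ we define
$$
\alpha_f(g_0,g_1,g_2)=\int_{\Delta(g_0\xi,\,g_1\xi,\,g_2\xi)}(f\circ\rho)\,\Omega\ ,\qquad g_0,g_1,g_2\in F\ .
$$
This is an alternating $2$-cochain on $F$, and it depends linearly on $f$. Let $v_3$ be the maximal volume of an ideal tetrahedron.

\begin{lemma}\label{defect:lem}
We have $\Def(\alpha_f)\leq C_0v_3\lip(f)$.
\end{lemma}
\begin{proof}
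Let $T$ be the ideal tetrahedron with vertices $g_0\xi,\ldots,g_3\xi$. If two vertices coincide or $T$ is flat, its oriented faces cancel and $\delta\alpha_f(g_0,\ldots,g_3)=0$. Otherwise we apply Stokes' Theorem to the form $(f\circ\rho)\Omega$, which is Lipschitz and compactly supported on $T$. Since $d\Omega=0$, we get
$$
|\delta\alpha_f(g_0,\ldots,g_3)|=\left|\int_T d(f\circ\rho)\wedge\Omega\right|\leq C_0v_3\lip(f)\ .\qedhere
$$
\end{proof}

The next estimate is what allows us to use Proposition~\ref{ext:prop}.

\begin{lemma}\label{short:lem}
For every $g\in F$ there is a constant $C_g$ such that
$$
|\alpha_f(1,g,g')|\leq C_g\lip(f)\qquad\text{for all } g'\in F,\ f\in\calL\ .
$$
\end{lemma}
\begin{proof}
We may assume that $\xi$, $g\xi$ and $g'\xi$ are distinct. Let $L$ be the line joining $\xi$ to $g\xi$, and let $I$ be the compact segment $L\setminus(U_\xi\cup U_{g\xi})$. Set $R_g=\max_{q\in I}d(q,o)$.

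Take $p\in\supp\Omega$, and let $q$ be the point of $L$ closest to $p$. If $q\notin I$, then $q$ lies in one of the two horoballs, and $d(q,I)$ is the distance from $q$ to the complement of that horoball. Since $p$ lies in this complement, $d(q,I)\leq d(q,p)$. In all cases, therefore,
$$
\rho(p)\leq d(p,o)\leq 2d(p,L)+R_g\ .
$$
As $f(0)=0$, writing $\Delta=\Delta(\xi,g\xi,g'\xi)$ we obtain
$$
|\alpha_f(1,g,g')|\leq C_0\lip(f)\int_\Delta\big(2d(p,L)+R_g\big)\,d\mathrm{Area}(p)\ .
$$
The integral is finite, because the part of $\Delta$ at distance at least $r$ from the side $L$ has area $O(e^{-r})$. It does not depend on $g'$, because all ideal triangles with a marked side are isometric.
\end{proof}

\subsection{Detecting the growth of $f$}

\begin{lemma}\label{growth:lem}
If $\alpha_f$ lies at bounded distance from a cocycle on $F$, then $f$ is bounded.
\end{lemma}
\begin{proof}
Since $H^2(F;\R)=0$, we can write $\alpha_f=\beta+\delta\varphi$, where $\beta$ is bounded and $\varphi$ is a $1$-cochain on $F$. For $m\geq0$, set $a_m=t^mat^{-m}$ and $b_m=t^mbt^{-m}$, and consider the chain
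$$
c_m=(1,a_m,a_mb_m)+(1,a_mb_m,b_ma_m)-(1,b_m,b_ma_m)\ .
$$
By the invariance of $\varphi$, all terms of $\delta\varphi(c_m)$ cancel except for $\varphi(a_mb_m,b_ma_m)$. Since $t$ commutes with $k$, we have $a_mb_m=b_ma_mk$, so this term equals $\varphi(k,1)$. Hence
\begin{equation}\label{upper:eq}
|\alpha_f(c_m)|\leq3\|\beta\|_\infty+|\varphi(k,1)|\qquad\text{for all } m\geq0\ .
\end{equation}

On the other hand, $t$ fixes $\xi$. So the middle term of $c_m$ gives a degenerate triangle, and the other two terms give $t^m\Sigma$. As $\Omega$ is $t$-invariant,
$$
\alpha_f(c_m)=\int_\Sigma f\big(\rho(t^mp)\big)\,\Omega\ .
$$
Set $r_m=\rho(t^mo)$. Let $R$ be the maximum of $d(p,o)$ as $p$ ranges over the points of $\supp\Omega$ in the two triangles of $\Sigma$. For such points, $|\rho(t^mp)-r_m|\leq R$. Lemma~\ref{area:lem} now gives
\begin{equation}\label{lower:eq}
|\alpha_f(c_m)+f(r_m)|\leq2\pi C_0R\lip(f)\ .
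\end{equation}
By~\eqref{upper:eq} and~\eqref{lower:eq}, the sequence $f(r_m)$ is bounded.

Finally, $r_m=\min_{g\in Ft^m}d(o,go)$ tends to infinity, because $G$ is discrete and the cosets $Ft^m$ are pairwise disjoint. Moreover $r_0=0$ and $|r_{m+1}-r_m|\leq d(o,to)$. So every $r\geq0$ is within $d(o,to)$ of some $r_m$, and the Lipschitz function $f$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{family:thm}}
By Theorem~\ref{DGO:thm}, we may regard $H=F\times K$ as a hyperbolically embedded subgroup of $\G$. We pull $\alpha_f$ back along the projection $H\to F$, keeping the same name for it. Using Proposition~\ref{ext:prop}, we define
$$
A_f=\widehat{\alpha_f}\ .
$$

The set $E$ is finite, and $\alpha_f$ is invariant and alternating. So Lemma~\ref{short:lem} gives $|\alpha_f|_E\leq C_1\lip(f)$, with $C_1$ independent of $f$. Together with Lemma~\ref{defect:lem} and Proposition~\ref{ext:prop}(1), this proves (1) with $C=4C_0v_3+16C_1$.

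Suppose that $f$ is bounded. Then $\|\alpha_f\|_\infty\leq\pi C_0\|f\|_\infty$, so $A_f$ is bounded by Proposition~\ref{ext:prop}(3), and $[\delta A_f]=0$. Conversely, suppose that $[\delta A_f]=0$, so that $A_f$ lies at bounded distance from a cocycle on $\G$. Restricting to $F$ and using Proposition~\ref{ext:prop}(2), we see that $\alpha_f$ lies at bounded distance from a cocycle on $F$. By Lemma~\ref{growth:lem}, $f$ is bounded. This proves (2).

Let $S\subseteq\G$ be finite. By Proposition~\ref{ext:prop}(3), each value of $A_f$ on $S^3$ is either zero or the integral of $(f\circ\rho)\Omega$ over one of finitely many ideal triangles, which do not depend on $f$. These triangles meet $\supp\Omega$ in a compact set. Any upper bound $r$ for $\rho$ on this set satisfies (3).\qed

\subsection{Proof of Theorem~\ref{main:thm}}
For $0<\sigma<1$, let $f_\sigma(r)=(1+r)^\sigma-1$. Every non-trivial linear combination of these functions is unbounded. By Theorem~\ref{family:thm}(2), the classes $[\delta A_{f_\sigma}]$ are therefore linearly independent.

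To see that they belong to $N^3_0(\G)$, set
$$
f_{\sigma,n}(r)=f_\sigma(\max\{r,n\})-f_\sigma(n)\ ,\qquad n\in\mathbb{N}\ .
$$
The difference $f_\sigma-f_{\sigma,n}$ is bounded, so $[\delta A_{f_{\sigma,n}}]=[\delta A_{f_\sigma}]$ for every $n$. By Theorem~\ref{family:thm}(1),
$$
\Def(A_{f_{\sigma,n}})\leq C\sigma(1+n)^{\sigma-1}\longrightarrow0\qquad\text{as } n\to\infty\ .
$$
Also, $f_{\sigma,n}$ vanishes on $[0,n]$. By Theorem~\ref{family:thm}(3), for each finite $S\subseteq\G$ the cochain $A_{f_{\sigma,n}}$ vanishes on $S^3$ once $n$ is large. Hence $[\delta A_{f_\sigma}]\in N^3_0(\G)$, and $\dim N^3_0(\G)\geq2^{\aleph_0}$.

If $\G$ is countable, there are only $2^{\aleph_0}$ functions $\G^4\to\R$, so $\dim N^3(\G)\leq2^{\aleph_0}$.\qed

\begin{rem}\label{uncountable:rem}
The upper bound fails for large groups. Let $\G$ be the free product of $\kappa>2^{\aleph_0}$ copies of $F_2$, which is acylindrically hyperbolic. Pull back a non-zero class of $N^3(F_2)$ along the $\kappa$ retractions onto the factors. Restriction to the factors shows that the resulting classes are linearly independent, so $\dim N^3(\G)\geq\kappa$.
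\end{rem}

\end{document}
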